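\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Dic}{Dic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Cayley graphs on generalised dicyclic groups]{Automorphisms of Cayley graphs on generalised dicyclic groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Cayley graph on a generalised dicyclic group has automorphisms other than the translations. Morris, Spiga and Verret proved, using the classification of finite simple groups, that almost all of these graphs have only the automorphisms forced on them by the group. We give a short, self-contained proof, with a better exponential rate. The main step shows that, unless two vertices have nearly the same neighbourhood, an automorphism of a Cayley graph of order $n$ can be described in $o(n)$ bits to someone who knows the group but not the graph.
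\end{abstract}
\maketitle

\section{Introduction}

Groups and graphs are finite throughout, and loops are allowed. For a subset $S$ of a group $R$, the \emph{Cayley digraph} $\Cay(R,S)$ has the elements of $R$ as its vertices and the pairs $(u,v)$ with $uv^{-1}\in S$ as its arcs. When $S$ is inverse-closed, it is a \emph{Cayley graph}. We identify $R$ with its group of right translations, so that $R\leq\Aut(\Cay(R,S))$. A Cayley graph for which equality holds is a \emph{graphical regular representation}, or \emph{GRR}, of $R$.

By a theorem of Godsil~\cite{Godsil}, a sufficiently large group has a GRR unless it is abelian of exponent greater than $2$ or is of the following kind.

\begin{definition}
Given an abelian group $A$ of exponent greater than $2$ and an involution $y\in A$, put
\[
\Dic(A,y,x)=\langle A,x\mid x^2=y,\ x^{-1}ax=a^{-1}\text{ for all }a\in A\rangle.
\]
The groups of this form are the \emph{generalised dicyclic groups}.
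\end{definition}

Such a group has no GRR because all of its Cayley graphs admit the larger group $B$ that we describe next.

\begin{notation}\label{notation}
Let $R=\Dic(A,y,x)$ and $n=|R|=2|A|$. We define a subgroup $B$ of $\Sym(R)$.

If $R\ncong\Q_8\times\C_2^\ell$ for every $\ell\geq0$, then $B=R\rtimes\langle\iota\rangle$, where $\iota$ is the automorphism of $R$ that inverts the elements of $R\setminus A$ and fixes the others.

Otherwise, write $R=\Q_8\times\C_2^\ell$, where $\Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ is the quaternion group. Then $B=\langle R,\alpha_i,\alpha_j,\alpha_k\rangle$, where $\alpha_q$ is the permutation of $R$ that inverts the elements of $\{\pm q\}\times\C_2^\ell$ and fixes the others.
\end{notation}

The purpose of this paper is to give a simple proof of the following theorem of Morris, Spiga and Verret.

\begin{theorem}[{\cite[Theorem~1.4]{MSV}}]\label{th:main}
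With Notation~$\ref{notation}$, a uniformly random inverse-closed subset $S$ of $R$ satisfies $\Aut(\Cay(R,S))=B$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

The study of such questions goes back to Babai and Godsil~\cite{BaGo}. Abelian groups were treated by Dobson, Spiga and Verret~\cite{DSV}, and the groups that are neither abelian nor generalised dicyclic by Xia and Zheng~\cite{XZ}. For cyclic groups, Verbitsky and Zhukovskii~\cite{VZ} have a combinatorial approach based on counting walks.

The proof of Theorem~\ref{th:main} in~\cite{MSV}, which is the only earlier one we know, analyses the groups that contain $B$ as a maximal subgroup. It relies on the main result of~\cite{DSV} and on the classifications of primitive groups of odd degree and of primitive groups with soluble stabilisers, and hence on the classification of finite simple groups. The groups $\Q_8\times\C_2^\ell$ require a separate enumeration there. Our proof uses only elementary group theory and probability, and one enumeration covers all generalised dicyclic groups. It gives the following estimate.

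\begin{theorem}\label{th:bound}
With Notation~$\ref{notation}$, the inverse-closed subsets $S$ of $R$ with $\Aut(\Cay(R,S))\neq B$ form a proportion at most $2^{-n/32+o(n)}$ of all inverse-closed subsets.
\end{theorem}

Every $o(n)$ in this paper may be taken to be $O(n^{4/5}\log n)$, with an absolute implied constant. The bounds in~\cite{MSV} are $2^{-n/512+O(\log^2n)}$ for $\Q_8\times\C_2^\ell$ and $2^{-n/48+O(\log^2n)}$ for the other groups. Thus Theorem~\ref{th:bound} improves on both for large $n$, although its lower-order term is weaker.

We argue as Erd\H{o}s and R\'enyi~\cite{ER} did for random graphs, by summing over permutations $g$ the probability that $g$ is an automorphism. For $g\notin B$, this probability is at most $2^{-n/32}$, which is far too large for a sum with $n!$ terms. The new point is Lemma~\ref{few}: once a few connection sets are discarded, only $2^{o(n)}$ permutations need to be considered. Its proof adapts Babai's idea~\cite{Babai} of telling vertices apart by their relations to a small random set. As the graph is unknown in our setting, we sample the connection set as well as the vertices. The general plan of first counting the possible symmetries and then the graphs admitting them also appears in~\cite{MS,SX}, where the first count is group-theoretic and uses the classification.

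Section~\ref{sec:prelim} characterises $B$ and contains two counting lemmas that hold in every group. Theorems~\ref{th:main} and~\ref{th:bound} are proved in Section~\ref{sec:main}. Section~\ref{sec:related}, which is not needed for them, treats unlabelled graphs and digraphs.

\section{Preliminaries}\label{sec:prelim}

We write $u^g$ for the image of $u$ under a permutation $g$, and $\sd$ for symmetric difference. For $g\in\Sym(R)$ and $v\in R$, we define
\[
g_v\colon z\mapsto (zv)^g(v^g)^{-1}.
\]
This permutation fixes $1$. Since it lies in $RgR$, it is an automorphism of exactly the same Cayley graphs as $g$.

A \emph{colour} is a subset of $R$ of the form $\{z,z^{-1}\}$. A permutation $g$ of $R$ is \emph{colour-preserving} if
\begin{equation}\label{eq:colour}
u^g(v^g)^{-1}\in\{uv^{-1},vu^{-1}\}\qquad\text{for all }u,v\in R,
\end{equation}
or, equivalently, if it is an automorphism of every Cayley graph on $R$.

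\subsection{Generalised dicyclic groups}

With Notation~\ref{notation}, the defining relations show that $y$ is central, and that every $z\in R\setminus A$ inverts $A$ by conjugation and satisfies $z^2=y$ and $z^{-1}=zy$. We also need two facts about squares.

\begin{lemma}\label{squares}
With Notation~$\ref{notation}$, we have the following.
\begin{enumerate}
\item\label{sq1} If $a^2\in\{1,y\}$ for all $a\in A$, then $R\cong\Q_8\times\C_2^\ell$ for some $\ell$.
\item\label{sq2} Let $T\subseteq R\setminus\{1\}$ with $|T|\leq2$. If more than half of the elements of $A$ have their square in $T$, then $T\cup\{1\}$ is a group of order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Squaring is a homomorphism from $A$ onto a non-trivial subgroup $A^2$. In~(\ref{sq1}) we have $A^2=\langle y\rangle$, so $A=\langle a\rangle\times E$ with $a^2=y$ and $E$ an elementary abelian $2$-group. Then $R=\langle a,x\rangle\times E\cong\Q_8\times E$.

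In~(\ref{sq2}), the fibres of the homomorphism have equal size, so $T$ contains more than half of $A^2$. As $1\notin T$ and $|T|\leq2$, this forces $|A^2|=3$ and $T=A^2\setminus\{1\}$.
\end{proof}

The next lemma is a special case of a theorem of Byrne, Donner and Sibley~\cite{BDS}; see also~\cite{LS}. We give a direct proof.

\begin{lemma}\label{colour}
With Notation~$\ref{notation}$, the group $K$ of colour-preserving permutations of $R$ is equal to $B$.
\end{lemma}

\begin{proof}
Certainly $R\leq K$. Each of the other generators of $B$ multiplies the elements of some set $X$ by $y$ and fixes the rest. Here $X=R\setminus A$ for $\iota$, and $X=\{\pm q\}\times\C_2^\ell$ for $\alpha_q$, in which case $y=-1$. Such a permutation changes $z=uv^{-1}$ only when exactly one of $u,v$ lies in $X$. In that case $z^2=y$, and $z$ is changed to $zy=z^{-1}$. Hence $B\leq K$, and it suffices to show that the stabilisers of $1$ satisfy $|K_1|\leq|B_1|$.

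Let $g\in K_1$, so that $g$ fixes or inverts each element of $R$. If $g$ fixes $a\in A$ and inverts $b\in A$, then~\eqref{eq:colour} gives $ab\in\{ab^{-1},ba^{-1}\}$, so $b^2=1$ or $a^2=1$. Therefore $g$ acts on $A$ as the identity or as inversion. The same is true of $g_x\in K_1$, and $(ax)^g=a^{g_x}x^g$ for $a\in A$. Thus $g$ is determined by three binary choices: the action of $g$ on $A$, the action of $g_x$ on $A$, and $x^g\in\{x,xy\}$. This gives $|K_1|\leq8$. If $R=\Q_8\times\C_2^\ell$ we are done, since $\langle\alpha_i,\alpha_j,\alpha_k\rangle\leq B_1$ has order $8$.

Otherwise, Lemma~\ref{squares}(\ref{sq1}) provides $a\in A$ with $a^2\notin\{1,y\}$. No $g\in K_1$ inverts $a$, for then $x^g(a^g)^{-1}$ would lie in $xa\langle y\rangle$, whereas~\eqref{eq:colour} places it in $xa^{-1}\langle y\rangle$. So every element of $K_1$ is the identity on $A$. Only the third choice remains, and $|K_1|\leq2=|B_1|$.
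\end{proof}

\subsection{Counting lemmas}

In this subsection, $R$ is an arbitrary group of order $n$.

\begin{lemma}\label{algebra}
Let $\F$ be a non-empty family of inverse-closed subsets of $R$ that is closed under unions and complements, and put
\[
L(\F)=\{z\in R\mid\{z,z^{-1}\}\notin\F\}.
\]
Then $\F$ contains a proportion at most $2^{-|L(\F)|/4}$ of the inverse-closed subsets of $R$.
\end{lemma}

\begin{proof}
Let $c$ be the number of colours, so that there are $2^c$ inverse-closed subsets. The minimal non-empty members of $\F$ partition $R$, and every member of $\F$ is a union of parts. The set $L(\F)$ consists of $t\geq|L(\F)|/2$ colours, none of which is a part by itself, while each of the other colours is a part. Hence there are at most $(c-t)+t/2$ parts, and $|\F|\leq2^{c-t/2}$.
\end{proof}

\begin{definition}
Put $d=n^{4/5}$. A subset $S$ of $R$ is \emph{separating} if $|S\sd Sr|\geq d$ for every $r\in R\setminus\{1\}$. Equivalently, the neighbourhoods $Sv$ and $Sw$ of any two distinct vertices differ in at least $d$ elements.
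\end{definition}

We come to the main step. Note that it counts the automorphisms of all of the digraphs concerned at once.

\begin{lemma}\label{few}
Let $\Phi$ be the union of the groups $\Aut(\Cay(R,S))$ over all separating subsets $S$ of $R$. Then $|\Phi|\leq2^{o(n)}$.
\end{lemma}

\begin{proof}
We may suppose that $n$ is large. Let $g\in\Phi$ and choose a separating set $S$ with $g\in\Aut(\Cay(R,S))$. We first find a set $U\subseteq R$ with $|U|\leq2d$ and the following property.
\begin{itemize}
\item[$(*)$] For all $v,w\in R$ with $w\neq v^g$, there is $u\in U$ such that $uv^{-1}$ and $u^gw^{-1}$ both lie in $U$ and exactly one of them lies in $S$.
\end{itemize}
Put each element of $R$ in $U$ independently with probability $p=n^{-1/5}$, and fix $v,w$ with $w\neq v^g$. As $g$ is an automorphism, $uv^{-1}\in S$ is equivalent to $u^g\in Sv^g$. Hence exactly one of $uv^{-1}$ and $u^gw^{-1}$ lies in $S$ if and only if $u^g\in Sv^g\sd Sw$, and this holds for at least $d$ elements $u$. For each such $u$, consider the set
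\[
T_u=\{u,\ uv^{-1},\ u^gw^{-1}\}.
\]
Each of the three entries determines $u$, so an element of $R$ lies in $T_u$ for at most three values of $u$. Thus each $T_u$ meets at most six of the others, and we can greedily select at least $d/7$ of these sets that are pairwise disjoint. The probability that $U$ contains none of the selected sets is at most
\[
(1-p^3)^{d/7}\leq\exp(-n^{1/5}/7).
\]
Summing over $v$ and $w$, we see that $(*)$ fails with probability at most $n^2\exp(-n^{1/5}/7)<1/2$. The mean of $|U|$ is $d$, so $|U|>2d$ has probability at most $1/2$ by Markov's inequality. A suitable $U$ therefore exists.

Fix such a $U$, and call $(U,\,S\cap U,\,g|_U)$ the \emph{record} of $g$. A record is given by at most $2d$ triples, each consisting of an element of $U$, its image, and a bit telling whether it lies in $S$. So the number of possible records is at most $(2n^2+1)^{2d}=2^{o(n)}$.

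It remains to check that the record determines $g$. Suppose that $h\in\Phi$, with its chosen set $S'$, has the same record as $g$, and that $v^h\neq v^g$ for some $v$. Apply $(*)$ with $w=v^h$. Since $u^h=u^g$ and $S\cap U=S'\cap U$, we obtain
\[
uv^{-1}\in S\iff uv^{-1}\in S'\iff u^h(v^h)^{-1}\in S'\iff u^gw^{-1}\in S.
\]
This contradicts $(*)$.
\end{proof}

\section{Cayley graphs on generalised dicyclic groups}\label{sec:main}

Throughout this section we use Notation~\ref{notation}, and $S$ is a uniformly random inverse-closed subset of $R$. We first dispose of the sets to which Lemma~\ref{few} does not apply.

\begin{lemma}\label{twins}
The probability that $S$ is not separating is at most $2^{-n/16+o(n)}$.
\end{lemma}

\begin{proof}
Fix $r\in R\setminus\{1\}$ and let $\F$ be the family of inverse-closed sets $X$ with $Xr=X$. If $\{a,a^{-1}\}\in\F$, then $ar=a^{-1}$, that is, $a^2=r^{-1}$. By Lemma~\ref{squares}(\ref{sq2}), this holds for at most half of the elements $a$ of $A$. Hence $|L(\F)|\geq n/4$ and, by Lemma~\ref{algebra}, $\F$ contains a proportion at most $2^{-n/16}$ of the inverse-closed sets.

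If two inverse-closed sets $X$ and $Y$ satisfy $X\sd Xr=Y\sd Yr$, then $X\sd Y\in\F$. So, for any given $D\subseteq R$, at most $|\F|$ inverse-closed sets $X$ satisfy $X\sd Xr=D$, and the probability that $S\sd Sr=D$ is at most $2^{-n/16}$. There are at most $n(n+1)^d=2^{o(n)}$ pairs $(r,D)$ with $|D|<d$, and the lemma follows.
\end{proof}

Next we consider a single permutation. Spiga~\cite{Spiga} obtained a related bound for the number of Cayley graphs admitting a given overgroup of the regular group. In our case, a direct calculation is enough.

\begin{lemma}\label{one}
Let $g\in\Sym(R)\setminus B$. The probability that $g\in\Aut(\Cay(R,S))$ is at most $2^{-n/32}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{colour}, condition~\eqref{eq:colour} fails for some $u$ and $v$. Replacing $g$ by $g_v$ and putting $r=uv^{-1}$, we may suppose that
\[
1^g=1\qquad\text{and}\qquad s:=r^g\notin\{r,r^{-1}\}.
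\]
The family $\F$ of inverse-closed sets $X$ with $g\in\Aut(\Cay(R,X))$ is closed under unions and complements. By Lemma~\ref{algebra}, it is enough to prove that $|L(\F)|\geq n/8$. Suppose not.

Call $b\in R$ \emph{good} if neither $b$ nor $rb^{-1}$ lies in $L(\F)$. Fewer than $n/4$ elements fail to be good, so more than half of each of $A$ and $R\setminus A$ is good. If $b$ is good, then $g$ preserves the Cayley graphs with connection sets $\{b,b^{-1}\}$ and $\{rb^{-1},br^{-1}\}$. Applying $g$ to the arc $(b,1)$ of the first and to the arc $(r,b)$ of the second gives $b^g\in\{b,b^{-1}\}$ and $s(b^g)^{-1}\in\{rb^{-1},br^{-1}\}$. Therefore
\begin{equation}\label{eq:four}
s\in\{r,\ rb^{-2},\ br^{-1}b,\ br^{-1}b^{-1}\}\qquad\text{for every good }b.
\end{equation}

If $r\notin A$, then for good $b\in A$ this reads $s\in\{r,rb^{-2},r^{-1},r^{-1}b^{-2}\}$. So $b^2$ lies in the set $T=\{s^{-1}r,s^{-1}r^{-1}\}=s^{-1}r\langle y\rangle$.

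If $r\in A$, then for good $b\notin A$ it reads $s\in\{r,ry\}$, and so $s=ry$. For good $b\in A$ it reads $s\in\{r,rb^{-2},r^{-1}b^2,r^{-1}\}$. So $b^2$ lies in the set $T=\{y,rs\}$.

In either case, $1\notin T$ and more than half of the elements of $A$ have their square in $T$. By Lemma~\ref{squares}(\ref{sq2}), the group $\langle T\rangle$ has order $3$. This is impossible, as in either case it contains the involution $y$.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{th:main}$ and~$\ref{th:bound}$]
By Lemma~\ref{colour}, the group $\Aut(\Cay(R,S))$ always contains $B$. If it is larger, then either $S$ is not separating, or it contains an element of $\Phi\setminus B$. The set $\Phi$ depends only on $R$. By Lemmas~\ref{few}, \ref{twins} and~\ref{one}, the probability that $\Aut(\Cay(R,S))\neq B$ is therefore at most
\[
2^{-n/16+o(n)}+|\Phi|\cdot2^{-n/32}\leq2^{-n/32+o(n)},
\]
which tends to $0$ as $n\to\infty$.
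\end{proof}

\section{Related results: unlabelled graphs and digraphs}\label{sec:related}

As observed in~\cite[Section~5]{MSV}, an exponential bound allows one to pass to isomorphism classes.

\begin{theorem}
With Notation~$\ref{notation}$, among the isomorphism classes of Cayley graphs on $R$, the proportion with automorphism group $B$ tends to $1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Suppose that $\Aut(\Cay(R,S))=B$. By Theorem~\ref{th:bound}, it suffices to show that at most $2^{o(n)}$ inverse-closed sets $S'$ give a graph isomorphic to $\Cay(R,S)$. For such an $S'$, choose an isomorphism $f\colon\Cay(R,S)\to\Cay(R,S')$ fixing $1$, so that $S'=S^f$. The group $\Aut(\Cay(R,S'))$ contains $B$ and has order $|B|$, so it equals $B$. Hence $r\mapsto f^{-1}rf$ is a homomorphism from $R$ to $B$. It determines $f$, since $f^{-1}rf$ maps the vertex $1$ to the vertex $r^f$. As $R$ is generated by at most $\log_2n$ elements, there are at most $(8n)^{\log_2n}=2^{o(n)}$ such homomorphisms.
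\end{proof}

The directed version of Theorem~\ref{th:main} is also stated in~\cite{MSV}. Morris and Spiga~\cite{MS} later proved it for all groups, using the classification, and so settled a conjecture of Babai and Godsil. Since Lemma~\ref{few} applies to every group and does not require inverse-closed sets, it yields their theorem as well.

\begin{theorem}\label{th:digraph}
Let $R$ be any group of order $n$. The subsets $S$ of $R$ with $\Aut(\Cay(R,S))\neq R$ form a proportion at most $2^{-n/4+o(n)}$ of all subsets.
\end{theorem}

\begin{proof}
For $r\neq1$, a set $X$ with $Xr=X$ is a union of cosets of $\langle r\rangle$, so there are at most $2^{n/2}$ such sets. As in the second paragraph of the proof of Lemma~\ref{twins}, it follows that at most $2^{n/2+o(n)}$ subsets are not separating.

Let $g\in\Sym(R)\setminus R$ and let $\F$ be the family of all $X\subseteq R$ with $g\in\Aut(\Cay(R,X))$. By Lemma~\ref{few}, it suffices to verify the known bound $|\F|\leq2^{3n/4}$ (compare~\cite[Lemma~3.1]{MS}). We have $\{z\}\in\F$ if and only if $(zv)^g=zv^g$ for all $v\in R$. The elements $z$ with this property form a subgroup $H$, which is proper because $g$ is not a right translation. Now $\F$ is closed under unions and complements, and it has at most $|H|+(n-|H|)/2\leq3n/4$ minimal non-empty members. The bound follows.
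\end{proof}

The constant $1/4$ is best possible for generalised dicyclic groups, since the group automorphism that fixes $A$ pointwise and inverts $R\setminus A$ leaves exactly $2^{3n/4}$ subsets invariant.

\end{document}
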